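\documentclass[preprint,nofootinbib,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Gravitational waves and extra dimensions: sharp limits on leakage from static gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that static gravity limits the leakage of gravitational waves into extra dimensions, for an arbitrary ghost-free Kaluza-Klein spectrum on a Poincar\'e-invariant brane. We derive two inequalities and show that both are essentially saturated. The first bounds the loss of amplitude by the anomalous perihelion advance of one planet, provided that the solar potential is a positive superposition of Yukawa potentials. With published data on Mars, the loss for GW170817 is below $2.3\times10^{-5}$ at 100 Hz. The dimension in the usual damping law then obeys $|D-4|<1.3\times10^{-5}$, whereas standard sirens reach about $0.1$. The second inequality uses the deflection of light and is unaffected by conformally coupled scalars, screened or not. If lensing keeps a tenth of its usual strength at 1 kpc, the screening scale at 100 Hz exceeds $4\times10^{8}$ Mpc for every $D\geq5$ and every transition steepness.
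\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) were first observed directly in September 2015~\cite{GW150914}. In August 2017 the event GW170817~\cite{GW170817} was traced to a host galaxy about 40 Mpc away, and it became possible to test how the amplitude of a GW falls with distance.

Hao Yu, Zi-Chao Lin, and Yu-Xiao Liu reviewed the use of such events in extra-dimensional theories~\cite{Review}. One of their main conclusions is that the attenuation of GWs can reveal the dimensionality $D$ of space-time. The result they present, due to Kris Pardo {\it et al.}~\cite{Pardo}, is $D=4$ with an uncertainty of about $0.1$. Later catalogs have not reduced this uncertainty appreciably~\cite{MH,CZ}.

It has been argued that the test cannot be independent of static gravity. Vitor Cardoso {\it et al.} remarked qualitatively that leakage is hard to reconcile with the inverse-square law~\cite{CGM}. For a single massive graviton, Clifford M. Will compared perihelion advances with the dispersion of GWs~\cite{Will18} (see also Ref.~\cite{dRDTZ}). For the Dvali-Gabadadze-Porrati (DGP) model~\cite{DGP}, it is known that the distance at which a wave leaks grows with its frequency, so that the effect is unobservably small~\cite{DGS,KG,Kh}. The last two results concern particular spectra. They leave open whether another bulk, with another tower or continuum of Kaluza-Klein (KK) gravitons, could give a visible leakage and still pass the static tests.

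Here we answer this question for all positive spectra at once. Our results are the inequalities (\ref{main}), (\ref{lens1}), and (\ref{lens2}), which to our knowledge are new. Under the assumptions of Sec.~\ref{sec:class}, they improve the limit on $D-4$ by more than three orders of magnitude throughout the band of ground-based detectors. They also move the screening scale far beyond the Hubble radius.

The paper is arranged in the following way. Section~\ref{sec:back} recalls the existing limits and specifies the theories. In Sec.~\ref{sec:amp} we express the GW amplitude through the KK spectrum. The inequalities are proved in Sec.~\ref{sec:ineq} and combined with observations in Sec.~\ref{sec:num}. Section~\ref{sec:other} deals with distant sources and low frequencies, and we conclude in Sec.~\ref{sec:sum}. We set $c=\hbar=1$ and $\omega=2\pi f$.

\section{Background}
\label{sec:back}

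\subsection{Existing limits on leakage}

Let $A$ be the ratio of the strain at distance $r$ to the strain predicted by general relativity (GR), so that $|A|=d_L^{\rm EM}/d_L^{\rm GW}$. C\'edric Deffayet and Kristen Menou proposed the damping law~\cite{DM}
\begin{equation}\label{DM}
|A|=\left[1+(r/R_c)^{n\nu}\right]^{-1/n},\qquad \nu=\frac{D-4}{2},
\end{equation}
with a screening scale $R_c$ and a steepness $n>0$. Recent work uses the variant~\cite{Corman,CZ}
\begin{equation}\label{Cor}
|A|=\left[1+(r/R_c)^{n}\right]^{-\nu/n}.
\end{equation}
For $\nu>0$ and any $n$, both laws satisfy
\begin{equation}\label{env}
|A|\leq\min\{1,(R_c/r)^{\nu}\}.
\end{equation}

In Ref.~\cite{Pardo}, the authors fitted a pure power law normalized at 1 Mpc to GW170817. They found $D=4.02^{+0.07}_{-0.10}$ or $3.98^{+0.07}_{-0.09}$, depending on the Hubble constant. They also obtained $R_c\gtrsim20$ Mpc for $D\geq5$ and, for an exponential law $|A|=e^{-r/R_g}$, a decay length $R_g>138$ Mpc. With $R_c=1$ Mpc, the third GW catalog gives $D=3.95^{+0.09}_{-0.07}$~\cite{MH}. Anson Chen and Jun Zhang recently applied Eq.~(\ref{Cor}) to 141 events, with $n=1$ and $R_c$ between $10^{2.7}$ and $10^4$ Mpc, and found $D=4.38^{+1.91}_{-1.01}$~\cite{CZ}.

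All these analyses take the motion of the source from GR and modify only the propagation. We do the same. Effects of compact dimensions on the source are a separate subject (see, e.g., Ref.~\cite{SDX}).

\subsection{Extra-dimensional theories with a flat brane}
\label{sec:class}

We consider matter on a brane in a background with four-dimensional Poincar\'e symmetry. The number, size, and warping of the extra dimensions are arbitrary. Two assumptions will be used.

{\it Assumption (i).} Up to a gauge transformation, a conserved source $T_{\alpha\beta}$ produces on the brane the retarded perturbation
\begin{equation}\label{KL}
h_{\alpha\beta}(p)=16\pi G\int_{[0,\infty)}\frac{d\mu(m)}{p^2+m^2}\,T_{\alpha\beta}(p)+\eta_{\alpha\beta}\,\chi(p),
\end{equation}
where $\mu$ is a positive measure, finite on bounded intervals.

This is the K\"all\'en-Lehmann representation. The positivity of $\mu$ and $m^2$ expresses the absence of spin-2 ghosts and tachyons, and GR corresponds to a unit mass at $m=0$. In a warped product, $d\mu$ is the squared KK wave function at the brane~\cite{CEHS}. The models of Refs.~\cite{ADD,RS} and the flat DGP brane are of this type. All trace terms and conformally coupled scalars are collected in $\chi$. We impose no condition on $\chi$, which may be nonlinear in the source, as it is in the decoupling limit of the DGP model~\cite{LPR}.

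{\it Assumption (ii).} At planetary distances $R$, the Newtonian potential of the Sun is
\begin{equation}\label{pot}
V(R)=-\frac{GM_\odot}{R}\int e^{-mR}\,d\sigma(m),\qquad \sigma\geq\mu .
\end{equation}

This holds in any linear theory without ghosts or tachyons. A massless graviton enters $\sigma$ with its weight in $\mu$, a massive graviton with $4/3$ of that weight~\cite{vDVZ}, and a scalar with a positive weight. If the scalars are completely screened~\cite{Vain}, it holds with $\sigma=\mu$, which is the usual premise of solar-system bounds on the graviton mass~\cite{Will18,dRDTZ}. It does not cover the non-Yukawa force left by an incomplete screening~\cite{LS}. For this reason, Sec.~\ref{sec:light} uses assumption (i) alone.

\section{Kaluza-Klein spectra and the amplitude of gravitational waves}
\label{sec:amp}

The term $\eta_{\alpha\beta}\chi$ has no transverse traceless part, so the two tensor polarizations depend only on $\mu$. A mode with $m<\omega$ propagates as $e^{ik_mr}/4\pi r$, where $k_m=\sqrt{\omega^2-m^2}$. A mode with $m>\omega$ does not reach the far zone.

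We fix a mass $M<\omega$. A propagating mode with $m>M$ lags behind light by
\begin{equation}\label{delay}
r\left(\frac{\omega}{k_m}-1\right)>\frac{M^2r}{2\omega^2}.
\end{equation}
We will choose $M$ so that this lag is much longer than the event. The heavier modes are then not part of the observed signal. Summing the remaining modes in the quadrupole approximation and dividing by the GR strain, we get
\begin{equation}\label{A}
A(\omega,r)=\int_{[0,M]}e^{-i\xi_mr}\,d\mu(m),\qquad \xi_m=\omega-k_m .
\end{equation}
The phases are controlled by
\begin{equation}\label{xi}
0\leq\xi_m=\frac{m^2}{\omega+k_m}\leq\frac{m^2}{\kappa},\qquad \kappa\equiv\omega+\sqrt{\omega^2-M^2}.
\end{equation}
In all applications $M\ll\omega$ and $\kappa\simeq2\omega$.

At short distances $A$ tends to $Z\equiv\mu([0,M])$, and $|A|\leq Z$ everywhere. The leakage is the loss $Z-|A|$ caused by the dephasing of the modes. The laws (\ref{DM}) and (\ref{Cor}) have $Z=1$.

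Equation (\ref{A}) also implies the identity
\begin{equation}\label{boost}
(r\partial_r+\omega\partial_\omega)A=ir\,\partial_r\!\left(r^{-1}\partial_\omega A\right),
\end{equation}
since either operator multiplies $e^{-i\xi_mr}$ by $ir\xi_m^2/k_m$. Thus, if $A$ is independent of $\omega$ in an open region, it is also independent of $r$ there. In the limit $\xi_m\to m^2/2\omega$, it depends only on $r/\omega$, as is known for the DGP model~\cite{DGS,KG}. A damping law must therefore be understood at a given frequency, and we will give our limits as functions of $f$.

\section{Leakage and static gravity}
\label{sec:ineq}

We will need the constant
\begin{equation}
c_0=\max_{\theta>0}\frac{1-\cos\theta}{\theta}=0.7246\ldots,
\end{equation}
which is attained at the root $\theta_*=2.331\ldots$ of $\tan(\theta/2)=\theta$. For any $s\geq r/\kappa$, Eqs.~(\ref{A}) and (\ref{xi}) give
\begin{equation}\label{basic}
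Z-|A|\leq Z-{\rm Re}\,A=\int_{[0,M]}[1-\cos(\xi_mr)]\,d\mu\leq\int_{[0,M]}\min\{c_0sm^2,2\}\,d\mu .
\end{equation}
This step is borrowed from the theory of quantum speed limits~\cite{ML,Chau}, with $m^2$ in the role of the energy. Our task is to bound the last integral by something that has been measured.

\subsection{Planetary orbits}

The acceleration that follows from Eq.~(\ref{pot}) is $GM_\odot\,g(R)/R^2$, where
\begin{equation}
g(R)=\int(1+mR)e^{-mR}\,d\sigma(m).
\end{equation}
Consider a planet that oscillates between a perihelion $r_-$ and an aphelion $r_+>r_-$. Let $\Delta\varpi$ be its perihelion advance per radial period in this potential. We fix the common normalization of $\mu$ and $\sigma$ by $g(r_+)=1$, so that $G$ is the Newton constant felt by the planet. We also define
\begin{equation}\label{lam}
\frac{1}{\lambda^2}=\frac{r_+\,\Delta\varpi}{\pi r_-^3},\qquad m_1=\sqrt{\frac{2}{c_0s}} .
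\end{equation}

Our first result is the following. {\it Under assumptions (i) and (ii), for every $s$ such that}
\begin{equation}\label{cond}
s\geq r/\kappa,\qquad c_0sM^2\geq2e^{Mr_+},
\end{equation}
{\it the loss of amplitude satisfies}
\begin{equation}\label{main}
0\leq Z-|A(\omega,r)|\leq c_0\,e^{m_1r_+}\frac{s}{\lambda^2}.
\end{equation}
For $s=r/\kappa$ and $m_1r_+\ll1$, the right-hand side is simply $c_0r/2\omega\lambda^2$. The proof has two steps and does not expand in the eccentricity or in the weights of the massive modes.

We first show that
\begin{equation}\label{I}
I\equiv\int m^2e^{-mr_+}\,d\sigma(m)\leq\frac{1}{\lambda^2}.
\end{equation}
Let $u=1/R$, let $\varphi$ be the polar angle, and let $L$ be the specific angular momentum. The orbit obeys
\begin{equation}\label{Binet}
\frac{d^2u}{d\varphi^2}+u=J(u),\qquad J(u)=\frac{GM_\odot}{L^2}\,g(1/u).
\end{equation}
At aphelion $u$ is minimal, so $J\geq u$ there, which means $GM_\odot/L^2\geq1/r_+$. Since $dg/dR=-R\int m^2e^{-mR}d\sigma$, we have along the whole orbit
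\begin{equation}\label{Jp}
\frac{dJ}{du}=\frac{GM_\odot}{L^2}R^3\int m^2e^{-mR}\,d\sigma\geq\frac{r_-^3}{r_+}\,I .
\end{equation}
Put an aphelion at $\varphi=0$. The next perihelion is at $\Theta=\pi+\Delta\varpi/2$. The function $v=du/d\varphi$ is positive on $(0,\Theta)$ and vanishes at both ends. By Eq.~(\ref{Binet}), it solves $d^2v/d\varphi^2+(1-dJ/du)v=0$. Multiplying this equation by $\sin(\pi\varphi/\Theta)$ and integrating twice by parts, we find
\begin{equation}
\int_0^\Theta\left(1-\frac{\pi^2}{\Theta^2}-\frac{dJ}{du}\right)v\,\sin\frac{\pi\varphi}{\Theta}\,d\varphi=0 .
\end{equation}
Hence $1-\pi^2/\Theta^2$ is an average of $dJ/du$ with a positive weight. Using Eq.~(\ref{Jp}) and $(1+x)^{-2}\geq1-2x$ for $x>-1$, we obtain
\begin{equation}\label{chain}
\frac{r_-^3}{r_+}\,I\leq1-\left(1+\frac{\Delta\varpi}{2\pi}\right)^{-2}\leq\frac{\Delta\varpi}{\pi},
\end{equation}
which is Eq.~(\ref{I}). Physically, all massive modes turn the perihelion in the same direction, so they cannot hide one another.

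Next we show that, for $0\leq m\leq M$,
\begin{equation}\label{kernel}
\min\{c_0sm^2,2\}\leq c_0s\,e^{m_1r_+}\,m^2e^{-mr_+}.
\end{equation}
For $m\leq m_1$ this follows from $e^{(m_1-m)r_+}\geq1$. The second condition in Eq.~(\ref{cond}) reads $M^2e^{-Mr_+}\geq m_1^2$. It implies that $M>m_1$ and that $m^2e^{-mr_+}$ is larger at $M$ than at $m_1$. This function is log-concave, so its minimum on $[m_1,M]$ lies at an end point, and therefore at $m_1$. On that interval, the right-hand side of Eq.~(\ref{kernel}) is thus at least $c_0sm_1^2=2$, as required.

Inserting Eq.~(\ref{kernel}) into Eq.~(\ref{basic}), and using $\mu\leq\sigma$ and Eq.~(\ref{I}), we arrive at Eq.~(\ref{main}).

To see that the inequality is sharp, take $s=r/\kappa$, $M\ll\omega$, and $\sigma=\mu$. Let $\mu$ consist of a massless mode and one mode of small weight $w$, whose mass is fixed by $\xi_mr=\theta_*$. Then $Z-|A|=c_0\theta_*w+O(w^2)$. In the limit of a circular orbit, the first inequality in Eq.~(\ref{chain}) becomes an equality, and $\lambda^{-2}=wm^2e^{-mr_+}+O(w^2)$. As $w\to0$, the ratio of the loss to its bound tends to
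\begin{equation}
\frac{\kappa}{\omega+k_m}\,e^{(m-m_1)r_+}\geq\frac{\kappa}{2\omega}\,e^{-m_1r_+}.
\end{equation}
This exceeds $0.99$ for the values of $\omega$, $r$, $M$, and $r_+$ used below.

\subsection{Deflection of light}
\label{sec:light}

A light ray with tangent $\ell^\alpha$ responds to $h_{\alpha\beta}\ell^\alpha\ell^\beta$, from which $\chi$ drops out. Lensing and tensor GWs therefore probe the same measure. By Eq.~(\ref{KL}), the lensing potential of a static density perturbation with wave number $q$ is its GR value multiplied by
\begin{equation}\label{Sig}
\Sigma(q)=\int_{[0,M]}\frac{q^2}{q^2+m^2}\,d\mu(m).
\end{equation}
Here we have omitted the modes with $m>M$. Their range is shorter than $1/M$ and they play no role on galactic scales.

Our second result has two parts. {\it Under assumption (i), for every $q>0$ and $s\geq r/\kappa$,}
\begin{equation}\label{lens1}
Z-|A(\omega,r)|\leq(2+c_0q^2s)\,[Z-\Sigma(q)].
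\end{equation}
{\it Moreover, if at one frequency $|A(\omega,r)|\leq(R_c/r)^\nu$ for all $r>0$, with $0<\nu<1$, then for every $q>0$}
\begin{equation}\label{lens2}
\Sigma(q)\leq\Gamma(1-\nu)\left(\frac{q^2R_c}{\kappa}\right)^{\nu}.
\end{equation}
In words, if GWs fade beyond $R_c$, then lensing must fade beyond the much shorter length $\sqrt{R_c/\omega}$.

For the first part, note that
\begin{equation}
\min\{c_0sm^2,2\}\,(m^2+q^2)\leq(2+c_0q^2s)\,m^2 .
\end{equation}
Dividing by $m^2+q^2$, integrating with $d\mu$, and using Eq.~(\ref{basic}) gives Eq.~(\ref{lens1}).

For the second part, we continue the distance to complex values and consider
\begin{equation}
F(\zeta)=(i\zeta)^\nu\int_{[0,M]}e^{-i\xi_m\zeta}\,d\mu(m),\qquad {\rm Im}\,\zeta\leq0,
\end{equation}
with the principal branch of the power. This function is analytic in the open half-plane and continuous on its closure. Because $\xi_m\geq0$, it obeys $|F|\leq Z|\zeta|^\nu$. On the real axis $|F|\leq R_c^\nu$: for $\zeta>0$ this is the hypothesis, and for $\zeta<0$ it follows by complex conjugation.

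The Phragm\'en-Lindel\"of theorem states that a function analytic in a half-plane, continuous on its closure, and of size $O(e^{|\zeta|^b})$ with $b<1$, is bounded by the supremum of its modulus on the boundary~\cite{Titch}. Hence $|F|\leq R_c^\nu$ throughout. Setting $\zeta=-i\kappa t$ with $t>0$ and using Eq.~(\ref{xi}), we get
\begin{equation}\label{heat}
\int_{[0,M]}e^{-m^2t}\,d\mu\leq\int_{[0,M]}e^{-\kappa\xi_mt}\,d\mu\leq\left(\frac{R_c}{\kappa t}\right)^\nu .
\end{equation}
We now multiply by $q^2e^{-q^2t}$ and integrate over $t>0$. The left-hand side becomes $\Sigma(q)$, and the right-hand side becomes that of Eq.~(\ref{lens2}). This completes the proof.

The constant $\Gamma(1-\nu)$ is exact in the limit $\xi_m\to m^2/2\omega$, $\kappa\to2\omega$, with the cut on $m$ removed. For the flat-bulk spectrum $d\mu=C(m^2)^{\nu-1}dm^2$ one has
\begin{equation}
|A|=C\,\Gamma(\nu)\left(\frac{2\omega}{r}\right)^\nu,\qquad \Sigma=C\,\Gamma(\nu)\Gamma(1-\nu)\,q^{2\nu},
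\end{equation}
so that Eq.~(\ref{lens2}) is an equality.

The DGP model gives a check in the same limit. Its measure is $d\mu=(2r_c/\pi)\,dm/(1+m^2r_c^2)$, where $r_c$ is the static crossover length. Rotating the contour to $\arg m=-\pi/4$ gives $|A|\leq(R_c/r)^{1/2}$ with $R_c=2\omega r_c^2/\pi$, which is the known scaling~\cite{DGS,KG}. Equation (\ref{lens2}) then reads $\Sigma\leq qr_c$, while the exact value is $qr_c/(1+qr_c)$.

\section{Number of extra dimensions and screening scale}
\label{sec:num}

\subsection{Number of extra dimensions}

We apply Eq.~(\ref{main}) to Mars, which has $r_-=2.066\times10^{11}$ m, $r_+=2.492\times10^{11}$ m, and a period of $1.881$ yr. No anomalous advance of its perihelion is seen after the planetary and GR terms are removed. Reference~\cite{Will18} lists two uncertainties. One is $3.7\times10^{-4}$ milliarcseconds (mas) per year~\cite{PP}. The other is $9.5\times10^{-5}$ of the GR rate~\cite{Kon}, that is, $1.3\times10^{-3}$ mas/yr. We take the larger number, 3.5 times the smaller, as the upper limit on the anomalous rate. Then
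\begin{equation}\label{Mars}
\Delta\varpi<1.19\times10^{-11},\qquad \lambda^{-2}<1.07\times10^{-34}\ {\rm m}^{-2}.
\end{equation}

We choose $M=10/r_+$, $r=40$ Mpc, and $20\ {\rm Hz}\leq f\leq2$ kHz. The lag (\ref{delay}) is more than half an hour at 2 kHz and more than eight days at 100 Hz, whereas GW170817 lasted about 100 s. Furthermore,
\begin{equation}
s=\frac{r}{\kappa}=2.945\times10^{29}\ {\rm m}^2\times\frac{100\ {\rm Hz}}{f}.
\end{equation}
The second condition in Eq.~(\ref{cond}) needs only $s\geq3.8\times10^{25}\ {\rm m}^2$, and $e^{m_1r_+}<1.004$ in the whole band. Therefore, for any KK spectrum,
\begin{equation}\label{delta}
Z-|A|<\delta\equiv2.3\times10^{-5}\times\frac{100\ {\rm Hz}}{f}
\end{equation}
at all distances up to 40 Mpc.

From now on we set $Z=1$, as the fits of Sec.~\ref{sec:back} do. For general $Z$ the relative loss is below $\delta/Z$. This cannot be much larger than $\delta$, because $Z\geq|A|$ and the two distances of GW170817 agree.

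The power law of Ref.~\cite{Pardo} says that $|A|$ changes by the factor $40^{-\nu}$ between 1 and 40 Mpc. Both values lie in $[1-\delta,1]$, so $|\nu|\ln40\leq-\ln(1-\delta)$, or
\begin{equation}\label{D}
|D-4|<1.3\times10^{-5}\times\frac{100\ {\rm Hz}}{f}.
\end{equation}
Even at 20 Hz, this is more than a thousand times smaller than the uncertainties in Refs.~\cite{Pardo,MH}.

For the law (\ref{Cor}) with $n=1$ and any $R_c\leq10^4$ Mpc, evaluation at 40 Mpc gives $0\leq\nu\ln1.004\leq-\ln(1-\delta)$. Hence
\begin{equation}\label{D2}
0\leq D-4<0.012\times\frac{100\ {\rm Hz}}{f},
\end{equation}
to be compared with $D-4=0.38^{+1.91}_{-1.01}$ in Ref.~\cite{CZ}. For the exponential law, we find $R_g>1.7\times10^6\ {\rm Mpc}\times(f/100\ {\rm Hz})$ in place of 138 Mpc.

These numbers rest on published uncertainties and not on a new fit of the ephemerides, so we attach no credible level to them. They are easily rescaled, since $\delta$ is proportional to the allowed precession. As an indication of the systematic uncertainty, a full refit with a single Yukawa potential bounded its range by $3.43\times10^{16}$ m at 99.7\% confidence~\cite{Bernus}, and a later refit gave a much stronger bound~\cite{Mariani}. Using the weaker value for $\lambda$ would multiply $\delta$ by eight. Similarly, if a small force outside assumption (ii) offsets part of the precession, its contribution must be added to the limit on $\Delta\varpi$.

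\subsection{Screening scale}

We now drop assumption (ii). For $D\geq5$ we have $\nu\geq1/2$, and Eq.~(\ref{env}) implies $|A|\leq(R_c/r)^{1/2}$ for all $r$. Applying Eq.~(\ref{lens2}) with the exponent $1/2$, we obtain
\begin{equation}\label{Rc}
R_c\geq\frac{\kappa\,\Sigma(q)^2}{\pi q^2}\simeq4.1\times10^{8}\ {\rm Mpc}\times\frac{f}{100\ {\rm Hz}}\left(\frac{\Sigma(q)}{0.1}\right)^2\left(\frac{q^{-1}}{1\ {\rm kpc}}\right)^2 .
\end{equation}
This holds for every $D\geq5$, every steepness $n$, and both laws (\ref{DM}) and (\ref{Cor}).

Galaxies do deflect light with about the standard strength on kiloparsec scales. For example, the lensing mass of ESO 325-G004 within its Einstein radius of about 2 kpc is largely accounted for by its stars~\cite{SL}, and it agrees with the dynamical mass~\cite{Collett}. We adopt only $\Sigma\geq0.1$ at $q^{-1}=1$ kpc. This is a deliberately loose reading of these observations, not a fitted value. It gives $R_c>4\times10^8$ Mpc at 100 Hz, which is seven orders of magnitude above the limit from GW170817 and four above the largest $R_c$ in the main analysis of Ref.~\cite{CZ}.

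In this argument the damping law is taken to describe the flat-space Green function of the model at all distances, which is how it is motivated~\cite{DM}. Equations (\ref{main}) and (\ref{lens1}) need no such extrapolation.

\section{Other gravitational waves}
\label{sec:other}

For distant sources the expansion of the universe matters, and a further assumption is needed. Suppose that the bulk is stabilized, so that the masses and weights of the modes are constant in time. To leading order in the WKB approximation and in $m/\omega$, a mode then accumulates the phase $m^2r_{\rm eff}/2\omega$, where $\omega$ is the observed frequency and~\cite{Will98}
\begin{equation}
r_{\rm eff}=\int_0^z\frac{dz'}{(1+z')^2H(z')}<\frac{1}{H_0}\simeq4.4\ {\rm Gpc}.
\end{equation}
The inequality uses only $H\geq H_0$. Equation (\ref{basic}), and hence Eqs.~(\ref{main}) and (\ref{lens1}), then hold with $r$ replaced by $r_{\rm eff}$. With the data on Mars we obtain, at every redshift,
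\begin{equation}
1-|A|<2.6\times10^{-3}\times\frac{100\ {\rm Hz}}{f}.
\end{equation}

For space-based detectors this bound is empty, but the lensing inequalities still apply once $M$ is lowered so that $q\ll M\ll\omega$. At 1 mHz, Eq.~(\ref{Rc}) gives $R_c>4$ Gpc with the same loose input. For $f\geq1$ mHz and $q^{-1}\geq1$ kpc, Eq.~(\ref{lens1}) gives $1-|A|\leq2.01\,[1-\Sigma(q)]$ at every redshift. A leakage of 10\% seen from space would thus require a lensing deficit of at least about 5\% on all scales above a kiloparsec.

\section{Summary and outlook}
\label{sec:sum}

We have related the leakage of GWs to static gravity without choosing a bulk geometry. Equation (\ref{main}) bounds the loss of amplitude by a perihelion advance, and Eqs.~(\ref{lens1}) and (\ref{lens2}) tie it to the deflection of light. At 100 Hz, the first reduces the allowed $|D-4|$ from about $0.1$ to $1.3\times10^{-5}$. The last raises the lower limit on the screening scale to $4\times10^8$ Mpc.

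These limits are stronger than those from standard sirens because they use the structure of the theory, namely Poincar\'e symmetry on the brane and a positive spectrum. Like the siren limits, they concern the dimension that governs propagation over long distances, and they do not exclude small extra dimensions. They also do not cover a Planck mass or KK spectrum that changes with time, or an asymmetrically warped bulk. Standard sirens remain direct tests of those possibilities. If a ground-based detector found damping above our bounds, it would show that one of our assumptions fails.

Two extensions seem worthwhile. Fitting the integral $I$ of Eq.~(\ref{I}) directly to the planetary ranging data would give our limits a definite credible level. It would also be interesting to find an analogue of Eq.~(\ref{main}) for a moving brane, where leakage and the shortcuts discussed in Ref.~\cite{Review} occur together.

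\begin{thebibliography}{99}
\bibitem{GW150914} B.~P.~Abbott {\it et al.}, Phys. Rev. Lett. {\bf 116}, 061102 (2016).
\bibitem{GW170817} B.~P.~Abbott {\it et al.}, Phys. Rev. Lett. {\bf 119}, 161101 (2017).
\bibitem{Review} H.~Yu, Z.-C.~Lin, and Y.-X.~Liu, {\it Gravitational waves and extra dimensions: a short review}, Commun. Theor. Phys. {\bf 71}, 991 (2019).
\bibitem{Pardo} K.~Pardo, M.~Fishbach, D.~E.~Holz, and D.~N.~Spergel, JCAP {\bf 07}, 048 (2018), arXiv:1801.08160.
\bibitem{MH} I.~Maga\~na Hernandez, arXiv:2112.07650.
\bibitem{CZ} A.~Chen and J.~Zhang, arXiv:2606.14549.
\bibitem{CGM} V.~Cardoso, L.~Gualtieri, and C.~J.~Moore, Phys. Rev. D {\bf 100}, 124037 (2019), arXiv:1910.09557.
\bibitem{Will18} C.~M.~Will, Class. Quantum Grav. {\bf 35}, 17LT01 (2018), arXiv:1805.10523.
\bibitem{dRDTZ} C.~de Rham, J.~T.~Deskins, A.~J.~Tolley, and S.-Y.~Zhou, Rev. Mod. Phys. {\bf 89}, 025004 (2017).
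\bibitem{DGP} G.~Dvali, G.~Gabadadze, and M.~Porrati, Phys. Lett. B {\bf 485}, 208 (2000).
\bibitem{DGS} G.~Dvali, G.~Gabadadze, and M.~Shifman, Phys. Lett. B {\bf 497}, 271 (2001).
\bibitem{KG} M.~Khlopunov and D.~V.~Gal'tsov, arXiv:2209.04262.
\bibitem{Kh} M.~Khlopunov, arXiv:2408.10165.
\bibitem{DM} C.~Deffayet and K.~Menou, Astrophys. J. {\bf 668}, L143 (2007), arXiv:0709.0003.
\bibitem{Corman} M.~Corman {\it et al.}, Phys. Rev. D {\bf 105}, 064061 (2022).
\bibitem{SDX} H.~Song, M.~Du, and P.~Xu, arXiv:2611.00980.
\bibitem{CEHS} C.~Cs\'aki, J.~Erlich, T.~J.~Hollowood, and Y.~Shirman, Nucl. Phys. B {\bf 581}, 309 (2000).
\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos, and G.~Dvali, Phys. Lett. B {\bf 429}, 263 (1998).
\bibitem{RS} L.~Randall and R.~Sundrum, Phys. Rev. Lett. {\bf 83}, 3370 (1999); {\bf 83}, 4690 (1999).
\bibitem{LPR} M.~A.~Luty, M.~Porrati, and R.~Rattazzi, JHEP {\bf 09}, 029 (2003).
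\bibitem{vDVZ} H.~van Dam and M.~Veltman, Nucl. Phys. B {\bf 22}, 397 (1970); V.~I.~Zakharov, JETP Lett. {\bf 12}, 312 (1970).
\bibitem{Vain} A.~I.~Vainshtein, Phys. Lett. B {\bf 39}, 393 (1972).
\bibitem{LS} A.~Lue and G.~Starkman, Phys. Rev. D {\bf 67}, 064002 (2003).
\bibitem{ML} N.~Margolus and L.~B.~Levitin, Physica D {\bf 120}, 188 (1998).
\bibitem{Chau} H.~F.~Chau, Phys. Rev. A {\bf 81}, 062133 (2010).
\bibitem{Titch} E.~C.~Titchmarsh, {\it The Theory of Functions}, 2nd ed. (Oxford University Press, 1939), Chap.~V.
\bibitem{PP} E.~V.~Pitjeva and N.~P.~Pitjev, Mon. Not. R. Astron. Soc. {\bf 432}, 3431 (2013).
\bibitem{Kon} A.~S.~Konopliv {\it et al.}, Icarus {\bf 211}, 401 (2011).
\bibitem{Bernus} L.~Bernus {\it et al.}, arXiv:2006.12304.
\bibitem{Mariani} V.~Mariani {\it et al.}, arXiv:2306.07069.
\bibitem{SL} R.~J.~Smith and J.~R.~Lucey, Mon. Not. R. Astron. Soc. {\bf 434}, 1964 (2013), arXiv:1306.4983.
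\bibitem{Collett} T.~E.~Collett {\it et al.}, Science {\bf 360}, 1342 (2018), arXiv:1806.08300.
\bibitem{Will98} C.~M.~Will, Phys. Rev. D {\bf 57}, 2061 (1998), arXiv:gr-qc/9709011.
\end{thebibliography}

\end{document}
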